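# Direct CP Violation from the $\mu^+$ Polarization in $K_L\to\pi^0\mu^+\mu^-$ without Long-Distance Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Dalitz distribution of $K_L\to\pi^0\mu^+\mu^-$ and the polarization of the $\mu^+$ alone determine the direct CP-violating amplitude. The $K_S\to\pi^0\gamma^*$ form factor and the two-photon amplitude are left arbitrary, the latter with any number of partial waves. The only hadronic input is the $K_{\ell3}$ form factors. We obtain $|{\rm Im}\lambda_t|$ in closed form and find the exact condition for the solution to be unique. We also derive a sharp lower bound on $|{\rm Im}\lambda_t|$ that holds in the presence of unsubtracted $\mu^+\mu^-\gamma\gamma$ background. Finally, we identify a mixing-induced parity-odd amplitude, estimated at 4% of the direct one, and show how the same data remove it. QED radiative corrections are not included.

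## I. Introduction

The amplitude for $K_L\to\pi^0\mu^+\mu^-$ is a sum of three comparable terms. A short-distance term violates CP directly and is proportional to ${\rm Im}\lambda_t={\rm Im}(V_{ts}^*V_{td})$. Kaon mixing adds a term proportional to the $K_S\to\pi^0\gamma^*$ form factor, whose size is set by a parameter $a_S$. Two-photon exchange adds a CP-conserving term. An experiment must separate the first term from the other two, and also from the background $K_L\to\mu^+\mu^-\gamma\gamma$ [1].

Muon polarization has long been considered for this purpose [2], as it has in $K^+\to\pi^+\mu^+\mu^-$ [3,4]. Diwan, Ma and Trueman [5] observed that the longitudinal polarization is proportional to the direct amplitude, and suggested a combined analysis of the asymmetries. Their polarization observables multiply the direct amplitude by long-distance amplitudes, so the proposed extraction relied on models for those.

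Later work has concentrated on calculating the long-distance terms [6–9]. The standard expression [7], still in use [10], takes $|a_S|=1.2\pm0.2$ and a two-photon branching ratio of $(5.2\pm1.6)\times10^{-12}$. With these inputs, a perfect measurement of the total rate would give ${\rm Im}\lambda_t$ to about 45% (Sec. V).

In this paper we eliminate the long-distance terms algebraically. The main result is Eq. (13), which expresses the square of the short-distance axial amplitude through measured quantities. It needs neither the $\mu^-$ polarization, which is hard to measure, nor a $K_S$ beam. The aim is similar to that of the time-dependent method for $K\to\mu^+\mu^-$ [11], but we know of no such result for the present decay.

Section II gives the amplitude and our assumptions. Section III derives the polarization and the lower bound. Section IV reconstructs the form factors from data. Section V contains numerical estimates, and Sec. VI discusses the experimental outlook.

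## II. Matrix Elements

We use the normalization of Ref. [6],

$$
\mathcal A=\frac{\alpha G_F}{4\pi}\,\bar u\left[m_\mu F_S+m_\mu F_P\gamma_5+(p_K+p_\pi)_\nu\gamma^\nu(F_V+F_A\gamma_5)\right]v ,\tag{1}
$$

and define

$$
z=\frac{m_{\mu\mu}^2}{m_K^2},\quad r_\pi=\frac{m_\pi}{m_K},\quad r=\frac{2m_\mu}{m_{\mu\mu}},\quad \beta=\sqrt{1-r^2},\quad \lambda=(1-r_\pi^2)^2-2z(1+r_\pi^2)+z^2 .
$$

In the dimuon frame let $\theta$ be the angle between the $\mu^-$ and the kaon, with $c=\cos\theta$ and $s=\sin\theta$. The axis $\hat L$ points along the $\mu^+$, the kaon moves along $-(c\hat L+s\hat T)$, and $\hat N=\hat L\times\hat T$.

Let $\xi$ and $\eta$ be the two-component spinors in $u$ and $v$. In the Dirac representation each bilinear $\bar u\Gamma v$ equals $m_{\mu\mu}\,\xi^\dagger\tilde\Gamma\eta$, with

| $\Gamma$ | $1$ | $\gamma_5$ | $\gamma^0$ | $\gamma^L$ | $\gamma^T$ | $\gamma^0\gamma_5$ | $\gamma^L\gamma_5$ | $\gamma^T\gamma_5$ |
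|---|---|---|---|---|---|---|---|---|
| $\tilde\Gamma$ | $\beta\sigma_L$ | $1$ | $0$ | $r\sigma_L$ | $\sigma_T$ | $r$ | $0$ | $-i\beta\sigma_N$ |

Hence $\mathcal A=(\alpha G_F/4\pi)\,m_K^2\sqrt\lambda\;\xi^\dagger\mathcal M\eta$, where

$$
\mathcal M=P-i\beta sA\,\sigma_N+b_L\sigma_L+b_T\sigma_T,\qquad
\mathbf b=(b_L,b_T)=(S+rc\,\mathcal V,\;s\mathcal V),\tag{2}
$$

$$
A=F_A,\qquad \mathcal V=F_V,\qquad S=\frac{\beta rz}{2\sqrt\lambda}F_S,\qquad
P=\frac r{\sqrt\lambda}\Big[\frac z2F_P+(1-r_\pi^2)F_A\Big].
$$

One-photon exchange and local scalar, pseudoscalar, vector and axial operators give form factors independent of $c$. CP-conserving two-photon exchange contributes an even function of $c$ to $F_S$ and an odd function to $F_V$ [6]. At fixed $z$ we therefore assume:

**(H1)** $A$ and $P$ are independent of $c$, $S(c)$ is even, and $\mathcal V=V+Q(c)$ with $V$ independent of $c$ and $Q$ odd.

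The complex number $V$ and the bounded complex functions $S$ and $Q$ are otherwise arbitrary. No relation between different values of $z$ is imposed on them.

The Standard Model axial operator gives [6,7]

$$
A=2\sqrt2\,\pi i\,\frac{y_{7A}}{\alpha}\,f_+(z)\,{\rm Im}\lambda_t ,\tag{3}
$$

where $y_{7A}\simeq-0.68\,\alpha(M_Z)$ and $f_+$, $f_0$ are the $K\to\pi$ vector and scalar form factors. Thus measuring $|A|$ at one value of $z$ measures $|{\rm Im}\lambda_t|$. The same operator gives $F_P=2F_Af_-/f_+$, with $zf_-=(1-r_\pi^2)(f_0-f_+)$. This is our second assumption:

**(H2)** $P=\kappa A$, with the known real coefficient $\displaystyle\kappa=r\,\frac{(1-r_\pi^2)f_0}{\sqrt\lambda\,f_+}$.

We will need the inequality $\kappa>r$. In the physical region $0.18<z<0.532$ one has $(1-r_\pi^2)/\sqrt\lambda>1.30$. The form factors of Ref. [7], $f_0/f_+=(1-0.32z)/(1-0.18z)$, give $f_0/f_+>0.91$, so $\kappa>1.18\,r$. Assumption (H2) is dropped in Sec. IV C.

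## III. Polarization

A $\mu^+$ with spin along $\boldsymbol\zeta$ has $\eta\eta^\dagger=(1-\boldsymbol\sigma\cdot\boldsymbol\zeta)/2$. Write $\mathcal M^\dagger\mathcal M=\rho-\boldsymbol\Pi\cdot\boldsymbol\sigma$. Summing over the $\mu^-$ spin gives

$$
\frac{d^2\Gamma(\boldsymbol\zeta)}{dz\,dc}=\frac{\alpha^2G_F^2m_K^5\,\beta\lambda^{3/2}}{2^{13}\pi^5}\,(\rho+\boldsymbol\zeta\cdot\boldsymbol\Pi),
$$

with

$$
\begin{aligned}
\rho&=\rho_A+|b_L|^2+|b_T|^2,\qquad \rho_A=|P|^2+\beta^2s^2|A|^2,\\
\Pi_L&=-2\,{\rm Re}(P^*b_L+\beta sA^*b_T),\\
\Pi_T&=-2\,{\rm Re}(P^*b_T-\beta sA^*b_L),\\
\Pi_N&=2s\,[\,{\rm Im}(S^*\mathcal V)+\beta\,{\rm Im}(A^*P)\,].
\end{aligned}\tag{4}
$$

The $\mu^+$ polarization is $\boldsymbol\Pi/\rho$. The rate agrees with that of Ref. [6], and $\Pi_L/\rho$ agrees with the antimuon polarization of Ref. [5]. The kaon-frame components differ from these by a known rotation about $\hat N$.

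Before inverting Eq. (4), we derive a bound that needs only sample averages. It is a positivity constraint of the kind reviewed in Ref. [12].

Consider a sample of signal events with any spin-independent acceptance, mixed with any background whose $\mu^+$ is unpolarized in the decay plane. Parity conservation gives $K_L\to\mu^+\mu^-\gamma\gamma$ this property if the photon selection is symmetric under reflection in that plane. Pion decays in flight do not have it and must be rejected.

At each Dalitz point choose a unit vector $\mathbf n$ in the plane. Let $a_\parallel$ and $a_N$ be the sample averages of the polarization along $\mathbf n$ and along $\hat N$. Let $w_A$ be the fraction of the sample due to $\rho_A$. Under (H2), the corresponding number of events is a known multiple of $({\rm Im}\lambda_t)^2$.

**Proposition.** *For arbitrary form factors,*

$$
w_A\ge\tfrac12\Big(1-\sqrt{1-a_\parallel^2}\Big).\tag{5}
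$$

*Under (H2),*

$$
w_A\ge\frac{a_\parallel^2}{2\Big(1+\sqrt{1-a_\parallel^2-a_N^2}\Big)} .\tag{6}
$$

*Both bounds can be attained.*

*Proof.* Equation (4) gives $\mathbf n\cdot\boldsymbol\Pi=-2\,{\rm Re}(\mathbf v^*\cdot\mathbf b)$, where $\mathbf v=P\,\mathbf n+\beta sA\,(-n_T,n_L)$ and $|\mathbf v|^2=\rho_A$. The Cauchy–Schwarz inequality over the sample yields $a_\parallel^2\le4w_A(1-w_A)$, which implies (5).

Under (H2), $\mathbf v$ is $A$ times a real vector. Let $b_1$ and $b_2$ be the components of $\mathbf b$ along and orthogonal to this vector. Then $|\mathbf n\cdot\boldsymbol\Pi|\le2\sqrt{\rho_A}\,|b_1|$ and $|\Pi_N|\le2|b_1||b_2|$.

Let $w_j$ be the fraction of the sample due to $|b_j|^2$, plus half the background fraction. Then $w_A+w_1+w_2=1$, and Cauchy–Schwarz gives

$$
a_\parallel^2\le4w_Aw_1,\qquad a_N^2\le4w_1w_2 .
$$

Adding these, $a_\parallel^2+a_N^2\le4w_1(1-w_1)$, so $2w_1\le1+(1-a_\parallel^2-a_N^2)^{1/2}$. Inserting this into the first inequality proves (6).

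Equality holds in (6) at a single Dalitz point without background when $b_1/A$ is real, $b_2/A$ is imaginary and $w_1\ge1/2$. Taking $b_2=0$ gives equality in (5). ∎

## IV. Form Factors

We now fix $z$ and treat the form factors as unknowns. The data are $\rho$ and $\boldsymbol\Pi$ after background subtraction. Superscripts $\pm$ denote the parts even and odd in $c$. We use the identity

$$
{\rm Re}(A^*S)\,F-{\rm Re}(A^*F)\,S=i\,{\rm Im}(S^*F)\,A ,\tag{7}
$$

valid for any complex $A,S,F$. To check it, rotate all three by a common phase so that $A$ is real.

### A. Arbitrary two-photon amplitude

Assume (H1) and (H2), and put $h^2=\kappa^2+\beta^2s^2$. Solving Eq. (4) shows that three products are measured at each point with $|c|<1$:

$$
\begin{aligned}
X&\equiv{\rm Re}(A^*\mathcal V)=-\frac{\kappa\Pi_T+\beta s\Pi_L}{2sh^2},\\
Y&\equiv{\rm Re}(A^*S)=-\frac{\kappa\Pi_L-\beta s\Pi_T}{2h^2}-rcX,\\
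U&\equiv{\rm Im}(S^*\mathcal V)=\frac{\Pi_N}{2s}.
\end{aligned}\tag{8}
$$

Combining $c$ with $-c$ removes $Q$:

$$
x\equiv X^+={\rm Re}(A^*V),\qquad U^+={\rm Im}(S^*V).
$$

Suppose $x\neq0$ and $Y\ne0$. Equation (7), with $F=V$ and then $F=\mathcal V$, gives

$$
S=\frac{YV-iU^+A}{x},\qquad \mathcal V=\frac Xx\,V+i\chi A,\qquad \chi=\frac{xU^--X^-U^+}{xY}.\tag{9}
$$

The whole two-photon amplitude is therefore a combination of $V$ and $iA$ with measured real coefficients. In particular $\mathbf b=\mathbf t\,V+i\,\mathbf d\,A$, where

$$
\mathbf t=\frac1x\,(Y+rcX,\;sX),\qquad \mathbf d=\Big(-\frac{U^+}{x}+rc\chi,\;s\chi\Big).\tag{10}
$$

Three real unknowns remain: $Z=|A|^2$, $W=|V|^2$ and $J={\rm Im}(A^*V)$. None depends on $c$, and the rate is linear in them:

$$
\rho=(h^2+\mathbf d^2)\,Z+\mathbf t^2\,W+2\,\mathbf t\cdot\mathbf d\;J .\tag{11}
$$

They also obey

$$
ZW=x^2+J^2 .\tag{12}
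$$

Evaluating (11) at three angles gives

$$
\boxed{\;|A|^2=\frac{\det\left[\;\rho,\;\;\mathbf t^2,\;\;2\,\mathbf t\cdot\mathbf d\;\right]}{\det\left[\;h^2+\mathbf d^2,\;\;\mathbf t^2,\;\;2\,\mathbf t\cdot\mathbf d\;\right]}\;}\tag{13}
$$

where each determinant has one row per angle. The following theorem says when this works and what happens otherwise.

**Theorem 1.** *Let $\Theta$ be a set of values of $c$ with $0<|c|<1$, symmetric under $c\to-c$. Suppose $x\ne0$ and $Y\neq0$ on $\Theta$. A solution is a set of amplitudes obeying (H1) and (H2) that reproduces $\rho$ and $\boldsymbol\Pi$ on $\Theta$, taken up to a common phase.*

*(a) Solutions correspond one-to-one to real triples $(Z,W,J)$ with $Z>0$ that satisfy (12) and satisfy (11) on $\Theta$.*

*(b) If $\Theta$ contains $\pm c_1$ and $\pm c_2$ with $c_1^2\ne c_2^2$, the denominator of (13) at $c_1,-c_1,c_2$ is nonzero for almost all amplitudes. This also holds within any truncation of the partial-wave series. The solution is then unique.*

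*(c) If the energy asymmetry $\rho(c)-\rho(-c)$ is nonzero somewhere on $\Theta$, there are at most two solutions.*

*(d) There is more than one solution if and only if, for some choice of the common phase and some constant $\omega>0$ with $\omega\neq1$,*

$$
h^2({\rm Re}\,iA)^2+({\rm Re}\,\mathbf b)^2=\omega\left[h^2({\rm Im}\,iA)^2+({\rm Im}\,\mathbf b)^2\right]\quad\text{on }\Theta .\tag{14}
$$

*Proof.* (a) Every solution has the same $X,Y,U$ and so obeys (9)–(12). Its triple fixes $A$ and $V$ up to a common phase, and (9) fixes the rest.

Conversely, given a triple $(Z',W',J')$, set $A'=\sqrt{Z'}$ and $V'=(x+iJ')/\sqrt{Z'}$, and define $S'$ and $\mathcal V'$ by (9). These obey (H1), because $Y$ and $U^+$ are even while $X-x$ and $\chi$ are odd.

Since $x\ne0$, the numbers $V$ and $iA$ form a real basis of the complex plane. Let $\Lambda$ be the real-linear map with $\Lambda V=V'$ and $\Lambda(iA)=iA'$. By (9) it also sends $S$ to $S'$ and $\mathcal V$ to $\mathcal V'$. It preserves the oriented area ${\rm Im}(V^*iA)=x$, so $\det\Lambda=1$. The quantities $X={\rm Im}(\mathcal V^*iA)$, $Y={\rm Im}(S^*iA)$ and $U$ are also oriented areas. Hence $\boldsymbol\Pi$ is unchanged, and (11) ensures that $\rho$ is reproduced.

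(b) The denominator is a rational function of the real and imaginary parts of the amplitudes, so it suffices to find one point where it is nonzero. Take $Q=0$ and $S$ constant, and write $\tau=Y/x$, $\delta=-U^+/x$. The row at angle $c$ is

$$
(\kappa^2+\delta^2,\;r^2+\tau^2,\;2\tau\delta)+\beta^2s^2\,(1,1,0)+2rc\,(0,\tau,\delta).
$$

The determinant is therefore

$$
4r\beta^2c_1(c_1^2-c_2^2)\;\delta\,(\kappa^2-r^2+\tau^2+\delta^2).\tag{15}
$$

Since $\kappa>r$, it is nonzero whenever ${\rm Im}(S^*V)\ne0$.

(c) The coefficient of $Z$ in (11) is positive and even in $c$. If the rows at $\pm c$ were dependent they would be equal, giving $\rho(c)=\rho(-c)$. So these two equations define a line. The quadric (12) contains no line: along one, $Z$ and $W$ would be affine functions without zeros, hence constant, and then $J$ would be constant too. The line thus meets the quadric in at most two points.

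(d) By (a), any other solution is the image of the true one under a map $\Lambda$ of unit determinant that is not a rotation. Then $\Lambda^{\rm T}\Lambda$ has eigenvalues $1/\omega$ and $\omega$, with $\omega\ne1$. Choose the common phase so that its eigenvectors are the real and imaginary axes. For every complex $F$,

$$
|\Lambda F|^2-|F|^2=(\omega^{-1}-1)\,q(F),\qquad q(F)=({\rm Re}F)^2-\omega\,({\rm Im}F)^2 .\tag{16}
$$

The rate is unchanged exactly when $h^2q(iA)+q(b_L)+q(b_T)=0$, which is (14). Conversely, if (14) holds, $\Lambda={\rm diag}(\omega^{-1/2},\omega^{1/2})$ produces a second solution. ∎

The map $\Lambda$ plays the role of the symmetry transformations used to count observables in $B\to K^*\ell^+\ell^-$ [13]. Here the polarization is invariant under it, and the Dalitz distribution breaks the invariance.

### B. The lowest two-photon multipoles

Current phenomenology [6,7] keeps only a constant $S$ and $Q=cV_1$. For these amplitudes, $|A|$ is unique even when the determinant vanishes.

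**Corollary 1.** *Let the true amplitudes have $S$ constant and $Q=cV_1$, with $x\ne0$ and $Y\ne0$. Then the data at all angles determine $|A|$ and $|V|$ uniquely, even if the fit allows arbitrary partial waves.*

*Proof.* Suppose there is a second solution. Let $B$ be the bilinear form associated with $q$ in (16); it is nondegenerate and indefinite. Condition (14) reads

$$
(\kappa^2+\beta^2-\beta^2c^2)\,q(iA)+q(S)+2rc\,B(S,V+cV_1)+(1-\beta^2c^2)\,q(V+cV_1)=0 .
$$

The coefficients of $c^4$, $c^3$ and $c$ give $q(V_1)=B(V,V_1)=B(S,V)=0$. The remaining two give

$$
\beta^2[q(iA)+q(V)]=2rB(S,V_1),\qquad (\kappa^2+\beta^2)\,q(iA)+q(S)+q(V)=0 .
$$

If $V_1\ne0$, it is a null vector, and the only vectors $B$-orthogonal to it are its real multiples. Hence $V$, and then $S$, are real multiples of $V_1$. It follows that $q(V)=B(S,V_1)=0$, and so $q(iA)=0$.

If $V_1=0$, then $q(iA)=-q(V)$ and $q(S)=(\kappa^2-r^2)\,q(V)$. If $q(V)$ were nonzero, $S$ and $V$ would be $B$-orthogonal vectors on which $q$ has the same sign. This is impossible for an indefinite form on the plane. Again $q(V)=q(iA)=0$.

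By (16), $|A|$ and $|V|$ are the same in both solutions. ∎

If the two-photon state is purely scalar, the in-plane polarization is not needed at all.

**Corollary 2.** *Let $S$ be constant and $Q=0$. Write $\rho=\rho_0+2rc\,\rho_1+\beta^2s^2\rho_2$, and set $D=\kappa^2-r^2$ and $K=(\rho_0-r^2\rho_2)/D$. Then, with no exceptions,*

$$
|A|^2=\frac12\left[\rho_2+K-\sqrt{(\rho_2-K)^2+\frac4D\Big(\rho_1^2+\frac{\Pi_N^2}{4s^2}\Big)}\;\right].\tag{17}
$$

*Proof.* Equation (4) gives $\rho_2=Z+W$, $K=Z+|S|^2/D$ and $\rho_1+i\Pi_N/2s=S^*V$. Since $D>0$, the square root equals $W+|S|^2/D$. ∎

The out-of-plane polarization by itself mixes direct and indirect CP violation [5]. Equation (17) shows that, together with the Dalitz plot, it isolates the direct amplitude. The Dalitz plot alone cannot do so. Any $Z'$ between zero and the value of (17) at $\Pi_N=0$ reproduces $\rho$: take $W'=\rho_2-Z'$ and $|S'|^2=D(K-Z')$, and adjust the relative phase to fit $\rho_1$.

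### C. An independent pseudoscalar amplitude

Assumption (H2) is not exact. The $K_S$ component of $K_L$ decays to $\pi^0\gamma\gamma$ with the photons in a pseudoscalar state, and this contributes to $P$. A longitudinal polarization can therefore arise without direct CP violation. The analogous effect in $K^+$ decay was studied in Ref. [4]. In $K_L$ decay it is omitted in Refs. [5–7], and we estimate its size in Sec. V. It too can be removed using the data.

**Theorem 2.** *Assume only (H1). Take the data at $\pm c_1$ and $\pm c_2$, where $0<c_1<c_2<1$, and in the limit $c\to\pm1$. For almost all amplitudes, these determine $A$, $P$, $V$, $S(c_i)$ and $Q(c_i)$ up to a common phase, and $|A|^2$ is a rational function of the data. This also holds within any truncation that contains the constant $S$ and $V_1$.*

*Proof.* Define $X,Y,U$ and $x$ as the same products of amplitudes as before. Put $p={\rm Re}(P^*V)$, $k={\rm Im}(A^*P)$ and $g=1-\beta^2c^2$. Separating Eq. (4) into even and odd parts gives

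$$
\begin{aligned}
-\Pi_L^-/2&=rc\,p+\beta s^2X^-,\\
-\Pi_T^+/2s&=p-\beta Y-\beta rcX^-,\\
G\equiv-\Pi_T^-/2s&={\rm Re}(P^*Q)-\beta rc\,x,\\
H\equiv-\Pi_L^+/2-rcG&={\rm Re}(P^*S)+\beta g\,x,\\
\Pi_N^-/2s&=U^-,\\
\nu\equiv\Pi_N^+/2s&=U^++\beta k .
\end{aligned}
$$

The first line yields $p$ as $c\to1$, and then $X^-$. The second yields $Y$.

Multiply (7) by $P^*$ and take the real part. The choices $F=Q$ and $F=V$ give

$$
\beta\,(rcY+gX^-)\,x-U^-k=X^-H-YG,\tag{18}
$$

$$
\beta\,(gx^2+k^2)-Hx-\nu k+Yp=0 .\tag{19}
$$

Equation (18) at $c_1$ and $c_2$ is a linear system for $(x,k)$. For constant $S$ and $Q=cV_1$ its determinant is

$$
\beta^3c_1c_2\,(c_1^2-c_2^2)\,{\rm Re}(A^*V_1)\,{\rm Im}(S^*V_1).
$$

It is therefore nonzero for almost all amplitudes.

Once $x$ and $k$ are known, so are $X$ and $U$, and (9) and (10) apply. In addition $P=(pA+ikV)/x$, as one checks by evaluating ${\rm Re}(P^*V)$ and ${\rm Im}(A^*P)$. The rate becomes

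$$
\rho=\Big(\beta^2s^2+\frac{p^2}{x^2}+\mathbf d^2\Big)Z+\Big(\mathbf t^2+\frac{k^2}{x^2}\Big)W+2\Big(\mathbf t\cdot\mathbf d-\frac{pk}{x^2}\Big)J .
$$

The determinant of this system at $c_1,-c_1,c_2$ reduces to (15) for $P=\kappa A$, constant $S$ and $Q=0$. It too is nonzero almost everywhere, which fixes $Z$, $W$ and $J$. ∎

When the higher multipoles are small, one should intersect the line (18) with the ellipse (19) instead. For constant $S$ and $Q=0$, the line gives $x=-G/(\beta rc)$. The ellipse then has two roots, the true $k$ and ${\rm Im}(S^*V)/\beta$. Near the Standard Model point $k=0$, with ${\rm Im}(S^*V)\neq0$, the root of smaller modulus is the correct one and depends smoothly on the data.

Theorem 2 does not use $f_0$. It also allows arbitrary new scalar and pseudoscalar interactions.

### D. Direct and indirect parts of the vector amplitude

One further assumption separates the two parts of $V$. Write $A=iA_0$ and $V=(y_{7V}/y_{7A})A+\varepsilon V_S$, with $\varepsilon=|\varepsilon|e^{i\phi}$ and $A_0$ real. Assume that the $K_S$ form factor $V_S$ is real, which neglects its small absorptive part [6]. The real and imaginary parts of $A^*V=x+iJ$ then give

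$$
\frac{y_{7V}}{y_{7A}}=\frac{x+J\tan\phi}{Z},\qquad |\varepsilon|A_0V_S=-\frac{J}{\cos\phi}.\tag{20}
$$

The size of the mixing term and the sign of its interference with the direct term are thus outputs of the measurement. This assumption is not used in determining $|A|$.

## V. Numerical Results

The numbers below are simple evaluations with the inputs of Ref. [7]. They play no part in the proofs.

*The rate method.* In units of $10^{-12}$, the direct, interference, mixing and two-photon terms of the branching ratio are $1.75$, $\pm2.30$, $4.84$ and $5.2$. The errors on $|a_S|$ and on the two-photon term give a total uncertainty of $2.6$ for constructive interference. The derivative with respect to $\ln{\rm Im}\lambda_t$ is $5.8$, which leads to the 45% quoted in Sec. I. Neither source of error enters Eq. (13).

*The nondegeneracy conditions.* Take the same $z$ dependence for both parts of $V$, and $\phi=43.5^\circ$. Then $V/A\simeq(0.73\mp2.11\,ie^{i\phi})/(-0.68)$, with the upper sign for constructive interference. For either sign, $x$ is far from zero. Since $A$ is imaginary, $Y$ measures the absorptive part of $S$, which supplies about 80% of the CP-conserving rate [6]. The hypotheses of Theorem 1 are thus expected to hold.

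*The lower bound.* Take $z=0.25$ and $c=0$, where $\kappa=1.22$ and $h^2=1.775$. Neglecting $S$ and background, we find:

| Interference | $V/A$ | $a_\parallel$ | true $w_A$ | bound (5) | bound on ${\rm Im}\lambda_t$ / true value |
|---|---|---|---|---|---|
| constructive | $-3.21+2.25i$ | 0.50 | 0.104 | 0.067 | 0.80 |
| destructive | $1.06-2.25i$ | 0.36 | 0.223 | 0.033 | 0.38 |

Theory favours the constructive case [8]. If two-photon exchange supplies 10% of the rate at this point, the entry 0.80 becomes 0.76. Background weakens the bound but does not invalidate it.

*The mixing-induced pseudoscalar term.* NA48 measured $\mathcal B(K_S\to\pi^0\gamma\gamma)_{z>0.2}=(4.9\pm1.8)\times10^{-8}$, a decay dominated by the pseudoscalar pole [14]. The standard unitarity factor for converting a pseudoscalar photon pair into muons is

$$
\frac{\alpha^2r^2}{8\beta}\,\ln^2\frac{1+\beta}{1-\beta}\simeq1.3\times10^{-5}
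$$

at $z=0.25$, and it varies slowly at larger $z$. Multiplying these two numbers by $|\varepsilon|^2\tau_L/\tau_S=2.8\times10^{-3}$ gives a branching ratio of about $2\times10^{-15}$. The short-distance axial term contributes $1.2\times10^{-12}$, so the ratio of amplitudes is about 4%. This is an estimate of the absorptive part only. It indicates that Theorem 1 and Eq. (6) suffice at the 10% level, while a percent-level analysis needs Theorem 2.

*Remaining corrections.* The $K_S$ component also shifts $A$ through the local operator. The shift is calculable, is of relative order $|\varepsilon\,{\rm Re}\lambda_t/{\rm Im}\lambda_t|<1\%$, and preserves (H2). We have not calculated QED radiative corrections, three-photon exchange, or CP-violating two-photon amplitudes other than the pseudoscalar one.

## VI. Conclusion

The separation proposed in Ref. [5] can be carried out in closed form, using only the $\mu^+$ spin and with no model for either long-distance amplitude. Equation (13) gives $|{\rm Im}\lambda_t|$ for an arbitrary CP-conserving two-photon amplitude, and Eq. (14) characterizes its ambiguities. Theorem 2 also removes the mixing-induced pseudoscalar term. In this sense $K_L\to\pi^0\mu^+\mu^-$ is a theoretically clean probe of direct CP violation.

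The experimental difficulty remains. The present limit is $\mathcal B<3.8\times10^{-10}$ [15], against a prediction of $(1.40\pm0.26)\times10^{-11}$ for constructive interference [10]. The dimuon mode is under study for KOTO II [10].

A polarimeter using the positron direction has analyzing power $1/3$, so each polarization component has a statistical error of about $\sqrt{27/N}$ for $N$ events. Establishing $a_\parallel\simeq0.5$ at three standard deviations takes about $10^3$ background-free events. The full reconstruction will need considerably more, and we have not estimated how many. We know of no planned experiment with this reach. The bound (5) would be the first of these results to become usable.
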